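\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Necessary and Sufficient Conditions for Brezis--Van Schaftingen--Yung Formulae in Ball Banach Function Spaces and in Mixed-Norm Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a ball quasi-Banach function space on $\rn$, $q\in(0,\infty)$, and $p:=\max\{1,\frac{nq}{n+q}\}$. Dai, Lin, Yang, Yuan, and Zhang proved that
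$$\sup_{\lambda>0}\lambda\left\|\left|\left\{y\in\rn:\ |f(\cdot)-f(y)|>\lambda|\cdot-y|^{\frac nq+1}\right\}\right|^{\frac1q}\right\|_X\sim\|\,|\nabla f|\,\|_X$$
under a convexity assumption and an assumption on the maximal operator. We replace both by one averaging property, obtain a vector-valued formula, and prove a converse. If $n=1$ or $q\ge\frac n{n-1}$, the $\ell^p$-valued formula holds in $X$ if and only if $X$ has the $p$-averaging property. When $X^{1/p}$ is a ball Banach function space, this property is exactly the boundedness of the maximal operator on $(X^{1/p})'$. For spaces with an inner $L^p$ norm, the same property characterizes the scalar formula. We then determine all $\vec r\in[1,\infty)^n$ and $q$ for which the scalar formula holds in the mixed-norm Lebesgue space $L^{\vec r}(\rn)$. The range is governed by the running minima of $\vec r$ and can be much larger than the known one. In the case $\min_ir_i=1$, left open by Dai et al., the formula fails for every $q$ unless the exponents equal to $1$ are the innermost ones. The results include the parameter $\gamma$ of Brezis, Seeger, Van Schaftingen, and Yung.
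\end{abstract}

\section{Introduction}

Given $q,\lambda\in(0,\infty)$, $\gamma\in\R\setminus\{0\}$, and a measurable function $f$ on $\rn$, let
\begin{equation}\label{T}
T_\lambda f(x):=\lambda\left[\int_{\{y\in\rn:\ |f(x)-f(y)|>\lambda|x-y|^{1+\gamma/q}\}}|x-y|^{\gamma-n}\,dy\right]^{1/q}.
\end{equation}
For $\gamma=n$ the integral is the Lebesgue measure of the level set. In this case, and for $q\ge1$, Brezis, Van Schaftingen, and Yung \cite{BVY} found that $\sup_\lambda\|T_\lambda f\|_{L^q}$ is equivalent to $\|\,|\nabla f|\,\|_{L^q}$. Brezis et al.\ \cite{BSVY} extended this to all $\gamma\ne0$ when $q>1$ and to $\gamma\notin[-1,0]$ when $q=1$.

Dai et al.\ \cite{DLYYZ} replaced the outer norm by that of a ball Banach function space $X$. For $\gamma=n$, their main theorem gives
\begin{equation}\label{F}
\sup_{\lambda\in(0,\infty)}\|T_\lambda f\|_X\sim\|\,|\nabla f|\,\|_X,
\end{equation}
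and identifies the limit as $\lambda\to\infty$. It assumes that, for some $r\in[1,\infty)$ with $n(\frac1r-\frac1q)<1$,
\begin{equation}\label{H}
X^{1/r}\text{ is a ball Banach function space and }\cM\text{ is bounded on }(X^{1/r})',
\end{equation}
where $\cM$ is the Hardy--Littlewood maximal operator. Nonsmooth $f$ are covered when the norm is absolutely continuous, and there is an endpoint variant of \eqref{H} for $r=1$. Later work \cite{ZYY,LYYZZ,HLYYZ} allows other $\gamma$, removes the absolute continuity from \eqref{F}, and treats higher-order gradients; see \cite[Theorem 1.1]{HLYYZ} for a combined statement. These theorems keep \eqref{H} or its endpoint variant. Two-weight estimates in $L^q$ were obtained by P\'erez et al.\ \cite{PSSY}.

This leaves two questions. The first is whether \eqref{H} is in any sense necessary. The second is what happens in classical spaces where \eqref{H} is unavailable or inefficient. For the mixed-norm Lebesgue space $L^{\vec r}(\rn)$, the result of \cite[Subsection 5.2]{DLYYZ} requires
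$$r_-:=\min_ir_i>1\quad\text{and}\quad n\Big(\frac1{r_-}-\frac1q\Big)<1,$$
and the case $r_-=1$ is left open there. In this article, we prove a converse in which no assumption is made on $X$, and we solve the mixed-norm problem for all finite exponents.

From now on,
$$b:=\frac\gamma q,\quad\beta:=1+b,\quad p:=\max\Big\{1,\frac{nq}{n+q}\Big\},\quad c_{q,\gamma}:=\left[\frac1{|\gamma|}\int_{\mathbb S^{n-1}}|\xi_1|^q\,d\mathcal H^{n-1}(\xi)\right]^{1/q}.$$
We call $(q,\gamma)$ \emph{exceptional} if $b=-1$, or if $p=1$ and $b\in(-1,0)$. Otherwise we call it \emph{regular}. Every pair with $\gamma>0$ is regular. Let $\dot W^{1,X}:=\{f\in W^{1,1}_\loc(\rn):|\nabla f|\in X\}$, and let $\av hQ$ be the mean of $h$ over $Q$.

\begin{definition}
Let $r\in(0,\infty)$. A ball quasi-Banach function space $X$ has the \emph{$r$-averaging property} if there is a constant $C$ such that, for any finite family of cubes $Q_k$ (repetitions allowed) and any measurable $h_k\ge0$,
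\begin{equation}\label{Av}
\Big\|\Big(\sum_k\av{h_k}{Q_k}\one_{Q_k}\Big)^{1/r}\Big\|_X\le C\Big\|\Big(\sum_kh_k\Big)^{1/r}\Big\|_X.
\end{equation}
\end{definition}

This is the dual form of the maximal inequality, and it makes sense without convexity. If $X^{1/r}$ is a ball Banach function space, it is equivalent to \eqref{H}; see Lemma \ref{avg}.

\begin{theorem}\label{main}
Let $X$ be a ball quasi-Banach function space on $\rn$.
\begin{itemize}
\item[\rm(i)] Let $r\in(p,\infty)$, or let $r=p$ and $(q,\gamma)$ be regular. If $X$ has the $r$-averaging property, then there is a constant $C$ such that, for any sequence $\{f_k\}\subset W^{1,1}_\loc(\rn)$,
\begin{equation}\label{VV}
c_{q,\gamma}\Big\|\Big(\sum_k|\nabla f_k|^r\Big)^{\frac1r}\Big\|_X\le\sup_{\lambda>0}\Big\|\Big(\sum_k(T_\lambda f_k)^r\Big)^{\frac1r}\Big\|_X\le C\Big\|\Big(\sum_k|\nabla f_k|^r\Big)^{\frac1r}\Big\|_X.
\end{equation}
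In particular, \eqref{F} holds on $\dot W^{1,X}$. If also $\gamma>0$ and $X$ is a ball Banach function space with an absolutely continuous norm, then, for any $f\in\dot W^{1,X}$,
\begin{equation}\label{lim}
\lim_{\lambda\to\infty}\big\|T_\lambda f-c_{q,\gamma}|\nabla f|\,\big\|_X=0.
\end{equation}
\item[\rm(ii)] Conversely, let $n=1$ or $q\ge\frac n{n-1}$. Suppose that the second inequality of \eqref{VV} holds with $r=p$ for all finite families of smooth functions with compactly supported gradients. Then $X$ has the $p$-averaging property.
\end{itemize}
\end{theorem}

For spaces with an inner $L^p$ norm, the scalar formula already forces the averaging property. Write $x=(x',x'')\in\R^d\times\R^{n-d}$. For a space $X$ on $\R^{n-d}$, let $X(L^r)$ be the space on $\rn$ with the quasi-norm $\|x''\mapsto\|F(\cdot,x'')\|_{L^r(\R^d)}\|_X$.

\begin{theorem}\label{fibre}
Let $1\le d<n$, $q\ge\frac n{n-1}$, and $(q,\gamma)$ be regular. Let $X$ be any ball quasi-Banach function space on $\R^{n-d}$. Then \eqref{F} holds in $X(L^p)$ for all $f\in\dot W^{1,X(L^p)}$ if and only if $X$ has the $p$-averaging property.
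\end{theorem}

The norm $\|\cdot\|_{\vec r}$ of $L^{\vec r}(\rn)$ is obtained by taking the $L^{r_1}$ norm in $x_1$, then the $L^{r_2}$ norm in $x_2$, and so on. Let $\dot W^{1,\vec r}$ be the corresponding Sobolev space, and let
$$m_i:=\min\{r_1,\dots,r_i\},\qquad\sigma:=\sum_{i=1}^n\Big(\frac1{m_i}-\frac1q\Big)_+.$$

\begin{theorem}\label{mixed}
Let $\vec r\in[1,\infty)^n$, $q\in(0,\infty)$, and $\gamma\in\R\setminus\{0\}$. Then \eqref{F} holds in $L^{\vec r}(\rn)$ for all $f\in\dot W^{1,\vec r}$ if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $r_->1$ and $\sigma<1$;
\item[\rm(b)] $(q,\gamma)$ is regular and, for some $d\in\{1,\dots,n\}$, one has $r_1=\dots=r_d=p$ and $r_i>p$ for any $i>d$.
\end{itemize}
Let $\gamma>0$. If {\rm(a)} or {\rm(b)} holds, then \eqref{lim} holds for any $f\in\dot W^{1,\vec r}$. Otherwise there is a smooth $f\in\dot W^{1,\vec r}$ with $\limsup_{\lambda\to\infty}\|T_\lambda f\|_{\vec r}=\infty$.
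\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Theorem \ref{main}(i) contains the main theorem of \cite{DLYYZ} and its endpoint variant; see Lemma \ref{avg}(i) and Remark \ref{endp}. Suppose that $n=1$ or $q\ge\frac n{n-1}$, that $(q,\gamma)$ is regular, and that $X^{1/p}$ is a ball Banach function space. Then the $\ell^p$-valued formula holds in $X$ \emph{if and only if} $\cM$ is bounded on $(X^{1/p})'$.
\item[(ii)] Let $\gamma=n=3$. For $\vec r=(3,3,\frac32)$, the known range is $q<3$, whereas the exact range is $q<9$. For $\vec r=(\frac32,3,3)$, the exact range is $q\le3$.
\item[(iii)] Let $\gamma=n=2$ and $s\in(1,\infty)$. The formula holds in $L^{(1,s)}(\R^2)$ exactly when $q\le2$, and it fails in $L^{(s,1)}(\R^2)$ for every $q$. The latter space is translation invariant and has an absolutely continuous norm. So \eqref{H} cannot be replaced by the uniform boundedness of ball averages.
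\item[(iv)] We do not characterize the \emph{scalar} formula in every ball Banach function space. The averaging property is not necessary for it in general: $L^\infty$ satisfies \eqref{F} by Lemmas \ref{lower} and \ref{point}, but not \eqref{Av}. Also, the converse in Theorem \ref{main}(ii) does not cover $q<\frac n{n-1}$ when $n\ge2$.
\end{itemize}
\end{remark}

The sufficiency in Theorem \ref{main} rests on a pointwise bound for $(T_\lambda f)^p$ by sums of averages, which takes the place of extrapolation. As in \cite{DLYYZ}, we use adjacent dyadic systems and maximal cubes. We combine them with Maz'ya's truncation method (see \cite{Haj}) and a standard sparseness argument. For the necessity we repeat bumps with suitable multiplicities, which removes the link that \eqref{T} imposes between the height of a test function and its scale. Separated bumps were used for fractional Gagliardo--Nirenberg inequalities in \cite{HLYY}. In mixed-norm spaces we also place the bumps on sheared lattices, and this is what produces the running minima $m_i$.

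Section \ref{s2} contains preliminaries, the lower estimate, and an anisotropic maximal estimate. The domination by averages is established in Section \ref{s3}. We prove Theorems \ref{main} and \ref{fibre} in Section \ref{s4} and Theorem \ref{mixed} in Section \ref{s5}.

We close with notation. Functions are real-valued. Cubes are half-open with edges parallel to the axes, and $\ell(Q)$ is the edge length of $Q$. The vectors $e_i$ form the standard basis. Constants implicit in $\ls$, $\gs$, and $\sim$ may depend on $n$, $\gamma$, the exponents, and $X$, but not on functions, cubes, or scales. Since $T_\lambda f=\lambda T_1(f/\lambda)$, upper estimates need only be proved for $T:=T_1$.

\section{Preliminaries and Pointwise Estimates}\label{s2}

Following \cite{SHYY}, a \emph{ball quasi-Banach function space} is a quasi-Banach function lattice $X$ that contains the indicator of every ball and has the Fatou property: $0\le F_j\uparrow F$ implies $\|F_j\|_X\uparrow\|F\|_X$. It is a \emph{ball Banach function space} if it is normed and embeds continuously into $L^1_\loc$. In that case its associate space $X'$ satisfies $X''=X$ isometrically; see \cite[Section 3]{DLYYZ}. The space $X^{1/r}$ has the quasi-norm $\|\,|F|^{1/r}\|_X^r$. The norm of $X$ is \emph{absolutely continuous} if $\|F\one_{E_j}\|_X\to0$ whenever $F\in X$ and $\one_{E_j}\to0$ almost everywhere. Dominated convergence then holds in $X$. We define $\cM$ with cubes.

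\begin{lemma}\label{avg}
Let $X$ be a ball quasi-Banach function space and $r\in(0,\infty)$.
\begin{itemize}
\item[\rm(i)] If $Y:=X^{1/r}$ is a ball Banach function space, then \eqref{Av} holds if and only if $\cM$ is bounded on $Y'$.
\item[\rm(ii)] If $r\ge1$ and \eqref{Av} holds, then the centered ball averages are uniformly bounded on $X$.
\item[\rm(iii)] If $X$ has the $r$-averaging property, then so does $X(L^r)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $w\ge0$. We have
$$\int w\sum_k\av{h_k}{Q_k}\one_{Q_k}=\sum_k\av w{Q_k}\int_{Q_k}h_k\le\int\cM w\sum_kh_k,$$
so the boundedness of $\cM$ on $Y'$ gives \eqref{Av}. Conversely, write $\max_k\av w{Q_k}\one_{Q_k}=\sum_k\av w{Q_k}\one_{E_k}$ with disjoint $E_k\subset Q_k$. The integral of this function against $h\ge0$ equals $\int w\sum_k\av{h\one_{E_k}}{Q_k}\one_{Q_k}$, which is at most $C\|w\|_{Y'}\|h\|_Y$. Now exhaust the rational cubes.

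For (ii), tile the space by cubes $Q$ of edge length $\rho$. The $r$th power of the mean of $|F|$ over $B(\cdot,\rho)$ is at most $C\sum_Q\av{|F|^r\one_{3Q}}{3Q}\one_{3Q}$, and the cubes $3Q$ have bounded overlap.

For (iii), note that, for $Q=Q'\times Q''$,
$$\int\av hQ\one_Q(x',\cdot)\,dx'\le\Big\langle\int h(x',\cdot)\,dx'\Big\rangle_{Q''}\one_{Q''}.\qedhere$$
\end{proof}

\begin{remark}\label{endp}
The endpoint variant in \cite{DLYYZ} assumes \eqref{H}, with uniform bounds, for a sequence $r=\theta_j\in(0,1)$ tending to $1$. This gives \eqref{Av} for $r=\theta_j$ with a uniform constant. Letting $j\to\infty$ for bounded $h_k$ and using the Fatou property, we obtain the $1$-averaging property.
\end{remark}

The lower estimate comes from the usual blow-up argument (compare \cite{BSVY}) and needs no assumption on $X$.

\begin{lemma}\label{lower}
Let $f\in W^{1,1}_\loc(\rn)$. For almost every $x$, one has $\liminf T_\lambda f(x)\ge c_{q,\gamma}|\nabla f(x)|$, where $\lambda\to\infty$ if $\gamma>0$ and $\lambda\to0$ if $\gamma<0$. Consequently, the first inequality of \eqref{VV} holds in any ball quasi-Banach function space.
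\end{lemma}

\begin{proof}
Let $\varepsilon:=\lambda^{-1/b}$, so that $\varepsilon\to0$. Then
\begin{equation}\label{blow}
[T_\lambda f(x)]^q=\int_{\{h:\ |f(x+\varepsilon h)-f(x)|>\varepsilon|h|^\beta\}}|h|^{\gamma-n}\,dh.
\end{equation}
For almost every $x$, the quotients $[f(x+\varepsilon h)-f(x)]/\varepsilon$ tend to $\nabla f(x)\cdot h$ in $L^1_\loc(dh)$; see \cite[Section 6.1]{EG}. By Fatou's lemma, the lower limit of \eqref{blow} is at least the integral of $|h|^{\gamma-n}$ over $\{|\nabla f(x)\cdot h|>|h|^\beta\}$. In polar coordinates this integral equals $c_{q,\gamma}^q|\nabla f(x)|^q$. The last assertion follows from the Fatou property.
\end{proof}

For $\vec p\in[1,\infty)^n$, let $\cM_{\vec p}\,g(x):=\sup_{Q\ni x}\|g\one_Q\|_{\vec p}/\|\one_Q\|_{\vec p}$. Isotropic estimates in the spirit of part (ii) below are well known; see \cite{DM,HLYY}.

\begin{lemma}\label{point}
\begin{itemize}
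\item[\rm(i)] Let $s\in(q,\infty)$, and define $T^{(s)}_\lambda$ by \eqref{T} with $(s,bs)$ in place of $(q,\gamma)$. Then $T_\lambda f\ls T_\lambda^{(s)}f$.
\item[\rm(ii)] If $\sum_i(\frac1{p_i}-\frac1q)_+<1$ and $f\in W^{1,1}_\loc(\rn)$, then $T_\lambda f\ls\cM_{\vec p}(|\nabla f|)$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda=1$ and
$$\theta_j:=2^{-jn}\big|\{y:\ 2^j\le|x-y|<2^{j+1},\ |f(x)-f(y)|>|x-y|^\beta\}\big|.$$
Then $\theta_j\ls1$ and $[Tf(x)]^q\sim\sum_{j\in\mathbb Z}2^{jbq}\theta_j$. Splitting this sum at $2^{jb}=N$, we see that, for $s>q$,
\begin{equation}\label{split}
\theta_j\ls(2^{-jb}N)^s\text{ for all }j\quad\Longrightarrow\quad Tf(x)\ls N.
\end{equation}
The choice $N:=T_1^{(s)}f(x)$ proves (i).

For (ii), choose $s>q$ with $s\ge1$ and $\sum_i(\frac1{p_i}-\frac1s)_+<1$; if $q<1$, take $s=1$. By H\"older's inequality, we may assume that $p_i\le s$ for all $i$. Let $\frac1{t_i}:=1-\frac1{p_i}+\frac1s$. Since $\sum_i\frac1{t_i}>n-1$, there are $a_i\in[0,\frac1{t_i})$ with $\sum_ia_i=n-1$. On a unit cube $Q$,
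$$|f(y)-\av fQ|\ls\int_Q\frac{|\nabla f(z)|}{|y-z|^{n-1}}\,dz\le\int_Q|\nabla f(z)|\prod_i|y_i-z_i|^{-a_i}\,dz.$$
The kernel $\prod_i|y_i|^{-a_i}$ belongs to $L^{\vec t}([-1,1]^n)$. Let $N:=\cM_{\vec p}(|\nabla f|)(x)$. Young's inequality for mixed norms \cite{BP} and scaling give
$$\av{|f-\av fQ|^s}Q^{1/s}\ls\ell(Q)N$$
for any cube $Q$ centered at $x$. If $x$ is a Lebesgue point of $f$, telescoping gives $|f(x)-\av fQ|\ls\ell(Q)N$ as well. Chebyshev's inequality now verifies the hypothesis of \eqref{split}.
\end{proof}

We also need the density theorem of \cite[Section 2]{DLYYZ}. It states that, if $X$ is a ball Banach function space with an absolutely continuous norm on which the centered ball averages are uniformly bounded, then smooth functions with compactly supported gradients are dense in $\dot W^{1,X}$.

\begin{lemma}\label{limit}
Let $X$ be as in the density theorem and $\gamma>0$. If \eqref{F} holds on $\dot W^{1,X}$, then so does \eqref{lim}.
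\end{lemma}

\begin{proof}
Write $c:=c_{q,\gamma}$. Let $\phi$ be smooth with compactly supported gradient. In \eqref{blow} for $\phi$, only $|h|^b<\|\nabla\phi\|_\infty$ contributes. Hence the functions $T_\lambda\phi$ are uniformly bounded, vanish outside a fixed ball for large $\lambda$, and tend pointwise to $c|\nabla\phi|$. So they converge in $X$.

For $f\in\dot W^{1,X}$ and $\eta\in(0,1)$, the triangle inequality inside the level set gives
$$T_\lambda f\le\frac{1+\eta}{1-\eta}T_{(1-\eta)\lambda}\phi+C_\eta T_{\eta\lambda}(f-\phi).$$
Let $\lambda\to\infty$, then $\phi\to f$, and then $\eta\to0$. We obtain $\|(T_\lambda f-c|\nabla f|)_+\|_X\to0$. The negative part tends to $0$ in $X$ by Lemma \ref{lower} and dominated convergence.
\end{proof}

\section{Domination by Averages}\label{s3}

For nonnegative functions, write $F\preceq G$ if there are countably many cubes $Q_k$ and functions $h_k\ge0$ such that, almost everywhere,
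$$F\le\sum_k\av{h_k}{Q_k}\one_{Q_k}\quad\text{and}\quad\sum_kh_k\le G.$$
This relation is preserved by countable sums. If $X$ has the $r$-averaging property, then $F\preceq G$ implies $\|F^{1/r}\|_X\ls\|G^{1/r}\|_X$. Let $T^Rf$ denote $Tf$ with the integral restricted to $1/R\le|x-y|\le R$. The goal of this section is the following estimate.

\begin{theorem}\label{dom}
Let $q\in[1,\infty)$ and $(q,\gamma)$ be regular. There is a constant $C$, depending only on $n$, $q$, and $\gamma$, such that $(T^Rf)^p\preceq C|\nabla f|^p$ for any $f\in W^{1,1}_\loc(\rn)$ and $R>1$.
\end{theorem}

We use $3^n$ dyadic systems with the property that every ball lies in a cube of comparable size from one of them; see \cite[Subsection 3.1]{DLYYZ}. In the next two lemmas, one system and a number $R$ are fixed. All cubes belong to that system and have edge length at most $R$.

Given a measurable $g\ge0$, let $G:=\sup_Q\av gQ\one_Q$ and $a:=2^{n+1}$. For $k\in\mathbb Z$, let $\cS_k$ be the family of maximal cubes $P$ with $\av gP>a^k$. Let $\cS$ consist of those $P\in\bigcup_k\cS_k$ with $2\ell(P)\le R$.

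\begin{lemma}\label{stop}
Let $s\in(1,\infty)$ and $h_k:=a^{k(s-1)}g\one_{\{g>a^k/2\}}$.
\begin{itemize}
\item[\rm(i)] One has $\sum_kh_k\ls g^s$, and $a^{ks}\le2\av{h_k}P$ for any $P\in\cS_k$. Moreover, $G^s\preceq Cg^s$.
\item[\rm(ii)] Each $P\in\cS$ lies in exactly one $\cS_k$. For any $c_P\ge0$,
$$\Big\|\sum_{P\in\cS}c_P\one_P\Big\|_{L^s}^s\ls\sum_{P\in\cS}c_P^s|P|.$$
\end{itemize}
\end{lemma}

\begin{proof}
The first claim of (i) is a geometric sum. The second follows from $a^k<\av{g\one_{\{g>a^k/2\}}}P+a^k/2$. The third follows from these two and $G^s\le a^s\sum_k\sum_{P\in\cS_k}a^{ks}\one_P$.

If $P\in\cS\cap\cS_k$, then maximality gives $a^k<\av gP\le2^na^k$, which determines $k$. The sets $P^*:=P\setminus\{G>a^{k+1}\}$ are pairwise disjoint, and $|P^*|\ge|P|/2$. For $w\ge0$, we therefore have
$$\sum_Pc_P\int_Pw\le2\int\cM w\sum_Pc_P\one_{P^*}.$$
Now (ii) follows from H\"older's inequality and the boundedness of $\cM$ on $L^{s'}$.
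\end{proof}

For a cube $Q$, let $I_Qh:=\sum_{P\subset Q}\ell(P)\av hP\one_P$.

\begin{lemma}\label{pot}
\begin{itemize}
\item[\rm(i)] If $u\in W^{1,1}(Q)$, then $|u-\av uQ|\ls I_Q(|\nabla u|)$ almost everywhere on $Q$. If $u\ge0$ vanishes on at least half of $Q$, then $u\ls I_Q(|\nabla u|)$.
\item[\rm(ii)] Let $q\ge1$ and $p=1$. If $h\ge0$ and $I_Qh\ge t$ on $F\subset Q$, then $t(|F|/|Q|)^{1/q}\ls\ell(Q)\av hQ$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the Poincar\'e inequality by telescoping. For its second claim, use also $\av uQ\le2\av{|u-\av uQ|}Q$.

For (ii), let $\theta:=|F|/|Q|$. Since $1-\frac1q\le\frac1n$ and $1-\frac1q<1$,
$$I_Q\one_F\le\ell(Q)\sum_{j\ge0}2^{-j}\min\{1,2^{jn}\theta\}\ls\ell(Q)\theta^{1-1/q}.$$
It remains to note that $t|F|\le\int_FI_Qh=\int_Qh\,I_Q\one_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
Let $g:=|\nabla f|$. Any two points $x\ne y$ lie in a cube $Q$ of one of the systems with $\ell(Q)\sim|x-y|$. Choose $c_0>0$ so that $t_Q:=c_0\ell(Q)^\beta\le\frac12|x-y|^\beta$ for such cubes. Given numbers $c_Q$, let
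$$F_Q:=\{z\in Q:|f(z)-c_Q|>t_Q\},\qquad\theta_Q:=|F_Q|/|Q|.$$
If $|f(x)-f(y)|>|x-y|^\beta$, then $x\in F_Q$ or $y\in F_Q$. After enlarging $R$, it therefore suffices to prove, for one system, that $U^p+V^p\preceq Cg^p$, where
$$U:=\Big[\sum_{Q\in\mathcal D_R}\ell(Q)^\gamma\one_{F_Q}\Big]^{1/q},\qquad V:=\Big[\sum_{Q\in\mathcal D_R}\ell(Q)^\gamma\theta_Q\one_Q\Big]^{1/q},$$
and $\mathcal D_R$ consists of the cubes with $1/R\le\ell(Q)\le R$. We shall repeatedly use the following fact: since $b\neq0$, the cubes $Q\ni x$ with $\ell(Q)^b\le N$ contribute at most $CN$ to $U(x)$ and to $V(x)$. There are three cases.

\medskip
Case 1) $p>1$ and $\beta\ne0$. Here $p<q$ and $p+np/q=n$. Let $c_Q:=\av fQ$. On $F_Q$, Lemma \ref{pot}(i) gives $t_Q\ls I_Qg\le2\ell(Q)G$. Hence $U\ls G$, and $G^p\preceq Cg^p$ by Lemma \ref{stop}(i).

Let $G_Q$ be the largest mean of $g$ over the cubes containing $Q$. For $P\in\cS\cap\cS_k$, let $w_P:=a^k\ell(P)$. Suppose that $P'\subset Q$ and $\av g{P'}>aG_Q$, and choose $k$ with $a^k<\av g{P'}\le a^{k+1}$. Then $a^k>G_Q$, so $P'$ lies in some $P\in\cS_k$ with $P\subsetneq Q$. Thus,
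$$I_Qg\le2a\ell(Q)G_Q+2a\sum_{P\in\cS,\,P\subsetneq Q}w_P\one_P.$$
Fix a large constant $B$. The cubes with $\ell(Q)^b\le BG_Q$ contribute at most $CG$ to $V$. For any other cube $Q$, the last sum is $\gs t_Q$ on $F_Q$. We cover part of $F_Q$ by the cubes with $w_P>t_Q$. To the remaining cubes we apply Chebyshev's inequality and Lemma \ref{stop}(ii) with $s=2q$. This gives
$$|F_Q|\ls\sum_{P\in\cS,\,P\subsetneq Q}|P|\min\{1,w_P/t_Q\}^{2q}.$$

Let $\kappa_{P,Q}:=\min\{w_P/t_Q,\,t_Q/w_P\}^p$, and take $h_k$ from Lemma \ref{stop} with $s=p$. For $P\in\cS\cap\cS_k$, we have $w_P^p|P|^{p/q}=a^{kp}|P|\le2\int_Ph_k$. Since $p/q<1$, it follows that
$$[\ell(Q)^\gamma\theta_Q]^{p/q}\sim\frac{t_Q^p|F_Q|^{p/q}}{|Q|}\ls\av{H_Q}Q,\qquad H_Q:=\sum_k\sum_{P\in\cS\cap\cS_k,\,P\subsetneq Q}\kappa_{P,Q}h_k\one_P.$$
Because $\beta\ne0$, we have $\sum_{Q\supset P}\kappa_{P,Q}\ls1$. Hence $\sum_QH_Q\ls\sum_kh_k\ls g^p$. Using $p/q<1$ again, we conclude that $V^p\preceq Cg^p$.

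\medskip
Case 2) $p=1$ and $b>0$. Let $c_Q:=\av fQ$, and fix a small constant $\varepsilon>0$. For $j\ge0$, let $\mathcal P_j$ be the family of maximal cubes $P$ with $\ell(P)\le R$ and $\av gP>\varepsilon2^{j/2}[2^j\ell(P)]^b$. Then
$$H:=\sum_{j\ge0}\sum_{P\in\mathcal P_j}[2^j\ell(P)]^b\one_P\le\frac1\varepsilon\sum_{j\ge0}2^{-j/2}\sum_{P\in\mathcal P_j}\av gP\one_P\preceq Cg.$$
Let $\mathcal G$ be the family of cubes in $\mathcal D_R$ that lie in no member of $\mathcal P_0$.

Suppose that $x\in Q\in\mathcal D_R$ and $\ell(Q)^b>H(x)$. Then $Q\in\mathcal G$. Also, the cube $P\ni x$ with $\ell(P)=2^{-j}\ell(Q)$ satisfies $\av gP\le\varepsilon2^{j/2}\ell(Q)^b$, since otherwise it would lie in a member of $\mathcal P_j$. Hence $I_Qg(x)\le4\varepsilon\ell(Q)^\beta$. For small $\varepsilon$, Lemma \ref{pot}(i) shows that $x\notin F_Q$, outside a null set. Since $q\ge1$,
\begin{equation}\label{c2}
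U\ls H,\qquad V\ls H+\sum_{Q\in\mathcal G}\ell(Q)^b\theta_Q^{1/q}\one_Q.
\end{equation}

If $Q\in\mathcal G$, then every $P\supset Q$ with $\ell(P)\le R$ satisfies $\av gP\le\varepsilon\ell(P)^b$. For small $\varepsilon$, the Poincar\'e inequality and telescoping give
$$\av{|f-c_Q|}Q\le t_Q/4\quad\text{and}\quad|c_Q-c_{Q'}|\le t_{Q'}/4\qquad(Q,Q'\in\mathcal G,\ Q\subsetneq Q').$$
Let $E_Q:=\{z\in Q:\frac34t_Q<|f(z)-c_Q|<t_Q\}$. For $Q\subsetneq Q'$ as above, $t_Q\le t_{Q'}/2$, and so $|f-c_{Q'}|<\frac34t_{Q'}$ on $E_Q$. Thus the sets $E_Q$, $Q\in\mathcal G$, are pairwise disjoint.

The function $u:=\min\{(|f-c_Q|-\frac34t_Q)_+,\frac14t_Q\}$ vanishes on at least half of $Q$, equals $t_Q/4$ on $F_Q$, and satisfies $|\nabla u|\le g\one_{E_Q}$ on $Q$. Lemma \ref{pot} gives
\begin{equation}\label{trunc}
t_Q\one_{F_Q}\ls I_Q(g\one_{E_Q})\quad\text{and}\quad\ell(Q)^b\theta_Q^{1/q}\ls\av{g\one_{E_Q}}Q.
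\end{equation}
Together with \eqref{c2}, this proves that $U+V\preceq Cg$.

\medskip
Case 3) $p=1$ and $\beta<0$. Let $c_Q$ be a median of $f$ on $Q$. Choose $N\in\mathbb N$ with $\sum_{i\ge1}2^{iN\beta}\le\frac14$. Split $\mathcal D_R$ into $N$ families according to $\log_2\ell(Q)$ modulo $N$, and work in one family. Let
$$J_Q:=(c_Q-t_Q,c_Q+t_Q),\qquad L_Q:=J_Q\setminus\bigcup_{Q'\supsetneq Q}J_{Q'},\qquad E_Q:=Q\cap f^{-1}(L_Q).$$
The sets $E_Q$ are pairwise disjoint, and $|J_Q\setminus L_Q|\le t_Q/2$.

The function $u:=\int_{c_Q}^f\one_{L_Q}(t)\,dt$ satisfies $|u|\ge t_Q/2$ on $F_Q$ and $|\nabla u|\le g\one_{E_Q}$ on $Q$. Each of its positive and negative parts vanishes on at least half of $Q$. So \eqref{trunc} holds again. Since $q\ge1$, the contribution of this family to $U+V$ is at most a constant times
$$\sum_Q\sum_{P\subset Q}\frac{\ell(P)}{\ell(Q)}\av{g\one_{E_Q}}P\one_P\preceq2g.$$
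The three cases cover all regular pairs, and Theorem \ref{dom} follows.
\end{proof}

\section{Estimates in Ball Banach Function Spaces}\label{s4}

We first establish the sufficiency of the averaging property.

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
The lower estimate is Lemma \ref{lower}.

Let $r=p$. If $q<1$, we use Lemma \ref{point}(i) to replace $(q,\gamma)$ by $(1,b)$, which changes neither $p$ nor $b$. Theorem \ref{dom} then gives
$$\sum_k(T^Rf_k)^p\preceq C\sum_k|\nabla f_k|^p.$$
Apply \eqref{Av} and let $R\to\infty$.

Let $r>p$, and choose $r_0\in(p,r)$. Lemma \ref{point}(ii) gives $(Tf_k)^r\ls[\cM(|\nabla f_k|^{r_0})]^{r/r_0}$. We bound $\cM$ by the $3^n$ dyadic maximal operators and apply Lemma \ref{stop}(i) with $s=r/r_0$. Then we apply \eqref{Av} and let $R\to\infty$.

Finally, \eqref{lim} follows from Lemmas \ref{avg}(ii) and \ref{limit}.
\end{proof}

For the converse, fix $A:=2\max\{1,(8n)^\beta\}$. The following consequence of \eqref{T} will be used throughout. If $F\subset\{y:\ell\le|x-y|\le8n\ell\}$ and $|f(x)-f(y)|\ge A\ell^\beta$ for all $y\in F$, then
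\begin{equation}\label{test}
Tf(x)\gs\ell^b\left(|F|/\ell^n\right)^{1/q}.
\end{equation}
The next lemma shows that it is enough to test \eqref{Av} on cubes, even when the norm is not absolutely continuous.

\begin{lemma}\label{cubes}
Let $Y$ be a ball quasi-Banach function space on a Euclidean space of dimension at most $n$. Suppose that, for all finite families of cubes $P_k\subset Q_k$ and numbers $c_k>0$,
\begin{equation}\label{pairs}
\Big\|\sum_kc_k\frac{|P_k|}{|Q_k|}\one_{Q_k}\Big\|_Y\ls\Big\|\sum_kc_k\one_{P_k}\Big\|_Y.
\end{equation}
Then $Y$ has the $1$-averaging property.
\end{lemma}

\begin{proof}
By linearity, \eqref{Av} holds for $Y$ with $r=1$ when each $h_k$ is a step function, that is, a finite nonnegative combination of indicators of subcubes of $Q_k$.

We claim that, for any cube $Q_0$, any $N\in\mathbb N$, and any measurable $E\subset Q_0$ with $|E|<a^{-N}|Q_0|$, where $a=2^{n+1}$,
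\begin{equation}\label{small}
\|\one_E\|_Y\ls N^{-1}\|\one_{Q_0}\|_Y.
\end{equation}
By outer regularity and the Fatou property, we may assume that $E$ is a finite union of dyadic subcubes of $Q_0$. For $1\le k\le N$, let $\mathcal Q_k$ be the finite family of maximal dyadic subcubes $Q$ with $\av{\one_E}Q>a^{-k}$. Let $\Omega_k$ be their union and $\Omega_0:=\emptyset$. Then $E\subset\Omega_k$ for $k\ge1$, and the sets $\Omega_k$ increase. For $Q\in\mathcal Q_k$,
$$|Q\cap\Omega_{k-1}|\le a^{k-1}|Q\cap E|\le|Q|/2.$$
The step functions $\one_{Q\setminus\Omega_{k-1}}$, with $Q\in\mathcal Q_k$ and $1\le k\le N$, have sum at most $\one_{Q_0}$. Each has mean at least $\frac12$ on its cube $Q$. The averaging inequality for these functions gives \eqref{small}.

Now let each $h_k\ge0$ be bounded and vanish outside $Q_k$. Its dyadic conditional expectations relative to $Q_k$ are uniformly bounded step functions with the same mean on $Q_k$. They converge to $h_k$ in measure, and hence in $Y$ by \eqref{small}. The averaging inequality therefore passes to the $h_k$. The general case follows from the Fatou property.
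\end{proof}

\begin{proof}[Proof of Theorems \ref{main}{\rm(ii)} and \ref{fibre}]
The sufficiency in Theorem \ref{fibre} follows from Lemma \ref{avg}(iii) and Theorem \ref{main}(i). We prove the two necessity statements together. For Theorem \ref{main}(ii), take $d:=0$ and omit the integrals in $x'$. Let $Y:=X^{1/p}$.

Let $P\subset Q$ be cubes in $\R^{n-d}$, with $\delta:=\ell(P)$ and $\ell:=\ell(Q)$. For $e=\pm e_n$, let $Q^e:=Q+2\ell e$. We choose a smooth function $\phi$ with $|\nabla\phi|\ls\delta^{-1}$ as follows.
\begin{itemize}
\item If $n\ge2$, then $\phi$ is supported in $[0,\delta)^d\times P$ and equals $1$ on the concentric cube $F$ of half the size.
\item If $n=1$, then $\phi$ increases from $0$ to $1$ across $P$, and $F:=Q^{-e}$.
\end{itemize}
Let $f:=A\ell^\beta\phi$. When $n\ge2$, we have $n/p=1+n/q$. So, in both cases, \eqref{test} gives
$$Tf\gs\ell^\beta\delta^{-1}(\delta/\ell)^{n/p}\quad\text{on }[0,\ell)^d\times Q^e.$$
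With $\alpha:=\ell^{\beta p}\delta^{d-p}$, it follows that
\begin{equation}\label{bump}
\int_{\R^d}|\nabla f|^p\,dx'\ls\alpha\one_P,\qquad\int_{[0,\ell)^d}(Tf)^p\,dx'\gs\alpha\frac{|P|}{|Q|}\one_{Q^e}.
\end{equation}
The lower bound uses only points $x,y$ with $x',y'\in[0,\ell)^d$.

Given $P_k\subset Q_k$ and $c_k>0$, let $f_k$ and $\alpha_k$ be as above. For a large $L$, choose integers $N_k$ with $Lc_k\le N_k\alpha_k\le2Lc_k$, and take $N_k$ copies of $f_k$. If $d=0$, apply the vector-valued estimate to the family of all copies. If $d\ge1$, translate the copies far apart along $x_1$, add them, and apply the scalar estimate to the sum. By \eqref{bump}, after cancelling $L$,
$$\Big\|\sum_kc_k\frac{|P_k|}{|Q_k|}\one_{Q_k^e}\Big\|_Y\ls\Big\|\sum_kc_k\one_{P_k}\Big\|_Y.$$
Use this first with $e=e_n$. Then use it with $e=-e_n$ and with both cubes of the $k$th pair equal to $Q_k^{e_n}$. This yields \eqref{pairs}, and Lemma \ref{cubes} completes the proof.
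\end{proof}

\section{Applications to Mixed-Norm Lebesgue Spaces}\label{s5}

This section contains the proof of Theorem \ref{mixed}.

\subsection{Sufficiency}

Let $\cM^{(i)}$ be the one-dimensional maximal operator in $x_i$, and let $\cM^{(i)}_sg:=[\cM^{(i)}(|g|^s)]^{1/s}$. Bagby's extension \cite{Bag} of the Fefferman--Stein inequality states that $\cM^{(i)}$ is bounded on $L^{(s_1,\dots,s_i)}(\R^i)$ whenever $s_1,\dots,s_i\in(1,\infty)$. Consequently, $\cM^{(i)}_s$ is bounded on $L^{\vec r}(\rn)$ if $s<m_i$.

Assume (a). Choose $p_i\in[1,m_i)$ with $\sum_i(\frac1{p_i}-\frac1q)_+<1$. Estimating the means one variable at a time, we find that
$$\cM_{\vec p}\,g\le\cM_{p_n}^{(n)}\cdots\cM_{p_1}^{(1)}g.$$
So \eqref{F} follows from Lemmas \ref{lower} and \ref{point}(ii).

Assume (b). If $d=n$, then $L^p$ has the $p$-averaging property by direct integration. If $d<n$, then $L^{\vec r}=X(L^p)$ with $X:=L^{(r_{d+1},\dots,r_n)}$. The associate space of $X^{1/p}$ is a mixed-norm space with exponents in $(1,\infty)$ \cite{BP}, and $\cM$ is bounded on it by Bagby's theorem. Thus \eqref{F} follows from Lemma \ref{avg} and Theorem \ref{main}(i).

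In both cases, Lemma \ref{limit} gives \eqref{lim} for $\gamma>0$. Indeed, $L^{\vec r}$ has an absolutely continuous norm, and ball averages are contractions on it.

\subsection{Necessity}

Fix $\varphi\in C_{\rm c}^\infty((0,1))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac14,\frac34]$. Below, $s$ and $\tau$ are powers of $2$ with $1\le s\le\tau$. An \emph{$s$-cube} is a standard dyadic cube of edge length $s$.

\begin{lemma}\label{shear}
Let $d\in\mathbb N$ and $D:=[0,\tau^d)\times[0,\tau)^{d-1}$. There are $\psi\in C_{\rm c}^\infty(\R^d)$ and sets $D_1\subset D_2\subset D_4\subset\dots\subset D_\tau=D$ such that:
\begin{itemize}
\item[\rm(i)] $D_s$ is a union of $s$-cubes, in each of which $\psi=1$ on a set of measure at least $2^{-d}$;
\item[\rm(ii)] $|\psi|+|\nabla\psi|\ls\one_{D_1}$;
\item[\rm(iii)] every line parallel to $e_1$ that meets $D$ meets $D_s$ in a set of length $s^d$.
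\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of points
$$(\tau z_2+\tau^2z_3+\dots+\tau^{d-1}z_d,\ z_2,\dots,z_d),\qquad z_i\in\{0,\dots,\tau-1\},$$
with $\Lambda:=\{0\}$ if $d=1$. Each multiple of $\tau$ in $[0,\tau^d)$ is the first coordinate of exactly one point of $\Lambda$. So each $\tau$-cube in $D$ contains exactly one such point.

Let $D_s$ be the union of the $s$-cubes meeting $\Lambda$, and let $\psi(x):=\sum_{z\in\Lambda}\prod_i\varphi(x_i-z_i)$. Parts (i) and (ii) are clear. A line as in (iii) meets exactly $s^{d-1}$ of the cubes forming $D_s$, which proves (iii).
\end{proof}

For $1\le j\le n$, let $\sigma_j:=\sum_{i\le j}(\frac1{m_i}-\frac1q)_+$, and let $\|\cdot\|_{(j)}$ be the norm of $L^{(r_1,\dots,r_j)}(\R^j)$.

\begin{lemma}\label{tensor}
For any $j$ and $s$, there are $u\in C_{\rm c}^\infty(\R^j)$, $\theta\in(0,1]$, a box $B\subset\R^{j-1}\times[0,s)$ that is a union of $s$-cubes, and a set $E\subset B$ such that:
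\begin{itemize}
\item[\rm(i)] in each $s$-cube of $B$, one has $u=1$ on a set of measure $\gs\theta s^j$;
\item[\rm(ii)] $|u|+|\nabla u|\ls\one_E$ and $\|\one_E\|_{(j)}=\theta^{1/q}s^{-\sigma_j}\|\one_B\|_{(j)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $\{1,\dots,j\}$ into maximal runs on which $m_i$ is constant. The first index $i$ of a run satisfies $r_i=m_i$.

For a run of length $d$ with $m_i<q$, use $\psi$, $D$, and $D_1$ from Lemma \ref{shear} with $\tau=s$. By part (iii) of that lemma, the mixed norm of $\one_{D_1}$ is $s^{-d/m_i}$ times that of $\one_D$. For each variable with $m_i\ge q$, use the function $\varphi(x_i/s)$, with the interval $[0,s)$ in place of both $D$ and $D_1$.

Let $u$, $B$, and $E$ be the corresponding products, and let $\theta:=s^{-\#\{i\le j:\,m_i<q\}}$. The conclusions follow because mixed norms of tensor products factorize.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{mixed}]
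Assume that
\begin{equation}\label{up}
\|Tf\|_{\vec r}\ls\|\,|\nabla f|\,\|_{\vec r}\quad\text{for any }f\in C_{\rm c}^\infty(\rn).
\end{equation}
We show in three steps that (a) or (b) holds. Throughout, $K$ is a large integer, $\tau:=2^K$, and $s_k:=2^k$.

\medskip
Step 1) $\sigma\le1$. Apply Lemma \ref{tensor} with $j=n$, and let $f:=As^\beta u$. On $B+2se_n$, we have $f=0$, and \eqref{test} gives $Tf\gs s^b\theta^{1/q}$. Also,
$$\|\,|\nabla f|\,\|_{\vec r}\ls s^{\beta-\sigma}\theta^{1/q}\|\one_B\|_{\vec r}.$$
So \eqref{up} gives $1\ls s^{1-\sigma}$ for all $s$, and hence $\sigma\le1$.

\medskip
Step 2) If $\sigma=1$ or $r_-=1$, then the indices with $r_i=r_-$ form an initial segment. Suppose not. Then $r_j>r_{j+1}=r_-$ for some $j<n$. Write $x=(x',x'')\in\R^j\times\R^d$, where $d:=n-j$.

Case 1) $\sigma=1$. Then $r_-<q$ and
\begin{equation}\label{crit}
\sigma_j+d\Big(\frac1{r_-}-\frac1q\Big)=1.
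\end{equation}
Take $\psi$ and $D_s\subset\R^d$ from Lemma \ref{shear}. For $1\le k\le K$, take $u_k,\theta_k,B_k,E_k$ from Lemma \ref{tensor} with $s=s_k$. Let
$$f_k(x):=As_k^\beta u_k(x')\psi(x''),\qquad\alpha_k:=s_k^\beta\|\one_{E_k}\|_{(j)}.$$
Then $\|\,|\nabla f_k(\cdot,x'')|\,\|_{(j)}\ls\alpha_k\one_{D_1}(x'')$. By \eqref{test},
$$Tf_k\gs s_k^{b-d/q}\theta_k^{1/q}\quad\text{on }(B_k+2s_ke_j)\times D_{s_k}.$$
By Lemma \ref{tensor}(ii) and \eqref{crit}, the $\|\cdot\|_{(j)}$ norm of this lower bound is $\alpha_ks_k^{-d/r_-}\one_{D_{s_k}}(x'')$. The bound uses only points whose $j$th coordinates lie in $[0,4\tau)$.

For a large $L$, choose integers $N_k$ with $L\le N_k^{1/r_j}\alpha_k\le2L$. Take $N_k$ copies of each $f_k$, translate all copies by distinct multiples of $4\tau e_j$, and let $f$ be their sum. Then
\begin{gather*}
\|\,|\nabla f(\cdot,x'')|\,\|_{(j)}\ls K^{1/r_j}L\one_{D_1}(x''),\\
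\|Tf(\cdot,x'')\|_{(j)}\gs L\max_{1\le k\le K}s_k^{-d/r_-}\one_{D_{s_k}}(x'').
\end{gather*}
On each line through $D$ in the direction of $x_{j+1}$, Lemma \ref{shear}(iii) gives $\int\one_{D_1}=1$ and
\begin{equation}\label{log}
\int\max_{1\le k\le K}s_k^{-d}\one_{D_{s_k}}\ge\sum_{k=1}^Ks_k^{-d}(s_k^d-s_{k-1}^d)\ge\frac K2.
\end{equation}
Since $r_{j+1}=r_-$, \eqref{up} yields $K^{1/r_-}\ls K^{1/r_j}$. This is false for large $K$.

Case 2) $r_-=1$. Let $\eta$ be smooth and supported in $[0,2\tau+1]$, with $0\le\eta\le1$, $\eta=1$ on $[1,2\tau]$, and $|\eta'|\ls1$. For $1\le k\le K$, let
$$f_k(x):=As_k^\beta\eta(x_{j+1})\prod_{i\ne j+1}\varphi\Big(\frac{x_i}{4\tau}\Big).$$
Suppose that $x_{j+1}\in[-2s_k,-s_k)$ and that $x_i\in[\tau,3\tau]$ for $i\ne j+1$. Apply \eqref{test} to the set of $y$ with $y_{j+1}\in[s_k,2s_k]$ and with $y_i\in[\tau,3\tau]$, $|y_i-x_i|\le s_k$ for $i\ne j+1$. This gives $Tf_k(x)\gs s_k^b$.

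Form $f$ from translated copies as in Case 1), now with $L\le N_k^{1/r_j}s_k^\beta\le2L$. Let $W:=\prod_{i\ne j+1}\tau^{1/r_i}$. Since $r_{j+1}=1$ and $\int(|\eta'|+\tau^{-1}\eta)\ls1$, we obtain
$$\|\,|\nabla f|\,\|_{\vec r}\ls K^{1/r_j}LW,\qquad\|Tf\|_{\vec r}\gs W\sum_{k=1}^Ks_kN_k^{1/r_j}s_k^b\ge KLW.$$
This contradicts \eqref{up}, because $r_j>1$.

\medskip
Step 3) If $r_1=p$, then $(q,\gamma)$ is regular. Suppose that it is exceptional.

Case 1) $p>1$. Then $\beta=0$ and $\gamma=-q$. Let $f:=2\psi$, with $\psi$ from Lemma \ref{shear} for $d=n$. Directly from \eqref{T},
$$Tf\gs s^{-1-n/q}=s^{-n/p}\quad\text{on }D_s\setminus D_1.$$
As in \eqref{log}, on every line through $D$ parallel to $e_1$, we have $\int(Tf)^p\gs K$, while $\int|\nabla f|^p\ls1$. This contradicts \eqref{up}.

Case 2) $p=1$. Then $\beta\in[0,1)$, and we adapt the Cantor function example of \cite{BSVY}. Let $(\mu,\kappa):=(2,2^{-1/\beta})$ if $\beta>0$, and $(\mu,\kappa):=(1,\frac12)$ if $\beta=0$. Then $\mu\kappa^\beta=1$ and $\mu\kappa=\kappa^{-b}<1$.

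Let $[0,1]$ be the interval of generation $0$. Inside each interval of generation $k$, choose $\mu$ disjoint closed intervals of length $\kappa^{k+1}$ to form generation $k+1$. The union $C_k$ of generation $k$ has length $\kappa^{-kb}$. Let $\eta$ be a smooth function that vanishes on $(-\infty,0]$, increases by $\mu^{-K}$ across each interval of generation $K$, and is otherwise locally constant on $(-\infty,3]$. Let it decrease to $0$ on $[3,4]$ and vanish afterwards. Put
$$f(x):=2A\eta(x_1)\prod_{i\ge2}\varphi(x_i/4).$$
Then $\|\,|\nabla f|\,\|_{\vec r}\ls1$, because $r_1=1$.

Let $k\le K$, $x_1\in C_k$, and $x_i\in[1,3]$ for $i\ge2$. Across the interval of generation $k$ containing $x_1$, the function $\eta$ increases by $\kappa^{k\beta}$. At least half of this increase occurs on one side of $x_1$. Apply \eqref{test} with $\ell=\kappa^k$ to the points $y$ on that side with $\ell\le|y_1-x_1|\le2\ell$ and with $y_i\in[1,3]$, $|y_i-x_i|\le\ell$ for $i\ge2$. We get $Tf(x)\gs\kappa^{kb}=|C_k|^{-1}$. Summing over the sets $C_k\setminus C_{k+1}$ gives $\int Tf\,dx_1\gs K$, which contradicts \eqref{up}.

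\medskip
Now suppose that (a) fails. By Step 1), $\sigma\le1$, so $\sigma=1$ or $r_-=1$. By Step 2), the minimal exponents form an initial segment, and hence $\sigma=n(\frac1{r_-}-\frac1q)_+$. In either case this forces $r_-=p$. Step 3) then gives (b).

It remains to prove the last assertion. Let $\gamma>0$, and suppose that neither (a) nor (b) holds. Then \eqref{up} fails, so there are $f_i\in C_{\rm c}^\infty(\rn)$ with $\|Tf_i\|_{\vec r}>4^i\|\,|\nabla f_i|\,\|_{\vec r}$. We have the scaling identity
$$T_{\alpha\delta^{-\beta}}[\alpha f(\cdot/\delta)]=\alpha\delta^{-1}(Tf)(\cdot/\delta).$$
Take $\delta$ small, and choose $\alpha$ to normalize the gradient. In this way we may arrange that
$$\|\,|\nabla f_i|\,\|_{\vec r}=2^{-i}\quad\text{and}\quad\|T_{\lambda_i}f_i\|_{\vec r}>2^i\quad\text{for some }\lambda_i\ge i.$$
By monotone convergence, the last inequality persists when both $x$ and $y$ in \eqref{T} are restricted to a large ball containing the support of $f_i$. Translate these balls so that they are disjoint and locally finite. The sum $f$ of the translated $f_i$ is smooth, belongs to $\dot W^{1,\vec r}$, and satisfies $\|T_{\lambda_i}f\|_{\vec r}>2^i$ for every $i$. The proof of Theorem \ref{mixed} is complete.
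\end{proof}

\begin{thebibliography}{99}

\bibitem{Bag} R. J. Bagby, An extended inequality for the maximal function, Proc. Amer. Math. Soc. 48 (1975), 419--422.

\bibitem{BP} A. Benedek and R. Panzone, The space $L^p$, with mixed norm, Duke Math. J. 28 (1961), 301--324.

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung, Families of functionals representing Sobolev norms, Anal. PDE 17 (2024), 943--979.

\bibitem{BVY} H. Brezis, J. Van Schaftingen and P.-L. Yung, A surprising formula for Sobolev norms, Proc. Natl. Acad. Sci. USA 118 (2021), e2025254118.

\bibitem{DLYYZ} F. Dai, X. Lin, D. Yang, W. Yuan and Y. Zhang, Brezis--Van Schaftingen--Yung formulae in ball Banach function spaces with applications to fractional Sobolev and Gagliardo--Nirenberg inequalities, Calc. Var. Partial Differential Equations 62 (2023), Paper No. 56; arXiv:2109.04638.

\bibitem{DM} \'O. Dom\'inguez and M. Milman, New Brezis--Van Schaftingen--Yung--Sobolev type inequalities connected with maximal inequalities and one parameter families of operators, Adv. Math. 411 (2022), Paper No. 108774.

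\bibitem{EG} L. C. Evans and R. F. Gariepy, Measure Theory and Fine Properties of Functions, revised edition, CRC Press, Boca Raton, 2015.

\bibitem{Haj} P. Haj\l asz, Sobolev inequalities, truncation method, and John domains, in: Papers on Analysis, Univ. Jyv\"askyl\"a, 2001, 109--126.

\bibitem{HLYY} P. Hu, Y. Li, D. Yang and W. Yuan, Fractional Gagliardo--Nirenberg inequalities: pointwise estimates, sharp asymptotics, and optimal target spaces, arXiv:2608.06813.

\bibitem{HLYYZ} P. Hu, Y. Li, D. Yang, W. Yuan and Y. Zhang, Sharp Brezis--Seeger--Van Schaftingen--Yung formulae for higher-order gradients in ball Banach function spaces, arXiv:2505.16110.

\bibitem{LYYZZ} Y. Li, D. Yang, W. Yuan, Y. Zhang and Y. Zhao, Sharp weighted Cohen--Dahmen--Daubechies--DeVore inequality with applications to (weighted) critical Sobolev spaces, Gagliardo--Nirenberg inequalities, and Muckenhoupt weights, arXiv:2405.19790.

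\bibitem{PSSY} C. P\'erez, A. Seeger, B. Street and P.-L. Yung, Two weight estimates for difference quotients, arXiv:2606.19288.

\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{ZYY} C. Zhu, D. Yang and W. Yuan, Generalized Brezis--Seeger--Van Schaftingen--Yung formulae and their applications in ball Banach Sobolev spaces, Calc. Var. Partial Differential Equations 62 (2023), Paper No. 234.

\end{thebibliography}

\end{document}
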